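**Simultaneous excitation of arbitrarily many sub-harmonic modes by a single driven mode**

Claude

*Autonomous unpublished manuscript*

**We prove that one driven mode can sustain any number $n$ of sub-harmonic modes at the same time, with a single drive tone and only 2-mode autoparametric couplings. A stationary state of such a system contains at most one sub-harmonic mode unless thresholds coincide. However, a sub-harmonic mode held just above threshold amplifies sidebands of the driven mode. In a suitable limit its gain is a ratio of Bessel functions, and different sidebands do not compete for it. For an open set of parameters, each of the $2^{n-1}$ subsets of the remaining modes is then excited in a stable state of its own. These states coexist at one drive level, which can lie arbitrarily far below the thresholds of those modes. We obtain the limiting amplitudes, the basins of attraction and a sharp condition for a mode to be sustained.**

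Autoparametric resonance gives access to mechanical modes that are not driven directly [1,2]. Ganesan, Do and Seshia [3] observed that one driven mode can excite either of two sub-harmonic modes, depending on the drive frequency, with a mixed shape at the cross-over. They proposed that this extends to many modes spaced by less than half the bandwidth of the driven mode. For stationary states, the outcome of such a competition is known from pendulum absorbers [4] and optical parametric oscillators [5,6]: the excited mode clamps the driven amplitude and excludes modes with other thresholds.

Multimode oscillation has been obtained with additional ingredients. These include cross-conversion into two different modes [7–9], cubic nonlinearities [10], and self-pulsing caused by free carriers and heating [11]. In ecology, it is known that oscillations can defeat competitive exclusion [12]. To our knowledge, stable coexistence of arbitrarily many modes has not been established for the purely autoparametric model of [3].

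That model, written for $n$ sub-harmonic modes, is

$$\ddot Q_1=-\omega_1^2Q_1-2\zeta_1\omega_1\dot Q_1+P\cos\Omega t+\sum_{i=2}^{n+1}\left(\mu_iQ_i^2+\chi_{1i}Q_1Q_i\right)\qquad(1\text{-}1)$$

$$\ddot Q_i=-\omega_i^2Q_i-2\zeta_i\omega_i\dot Q_i+\chi_{i1}Q_1Q_i,\quad i=2,\dots,n+1.\qquad(1\text{-}2)$$

We assume $\mu_i\chi_{i1}>0$, as holds when the coupling derives from a potential. Let $a$, $b$ and $c_j$ be the slow complex amplitudes of $Q_1$, $Q_2$ and $Q_{j+2}$, with $j=1,\dots,N$ and $N=n-1$. Averaging (supplementary section S1) gives

$$\dot a=-(\kappa+i\Delta)a+F-gb^2-\sum_jg_jc_j^2\qquad(2\text{-}1)$$

$$\dot b=-(\gamma+i\delta)b+ga\bar b\qquad(2\text{-}2)$$

$$\dot c_j=-(\gamma_j+i\delta_j)c_j+g_ja\bar c_j.\qquad(2\text{-}3)$$

Here $\kappa,\gamma,\gamma_j>0$ are decay rates and $g,g_j>0$ are couplings. The detunings are $\Delta=\omega_1-\Omega$, $\delta=\omega_2-\Omega/2$ and $\delta_j=\omega_{j+2}-\Omega/2$. Define

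$$Z=\kappa+i\Delta=|Z|e^{i\xi},\quad \gamma+i\delta=\rho e^{i\theta},\quad\psi=\theta+\xi,\quad\beta=\cos\psi=\frac{\kappa\gamma-\Delta\delta}{\rho|Z|},\quad\Lambda=\frac{\rho^2}{\gamma}.$$

We choose the unit of amplitude so that $g=\rho$. A stationary state with $b\neq0$ then requires $|a|=1$, and one with $c_j\neq0$ requires $|a|=T_j=|\gamma_j+i\delta_j|/g_j$. This is the exclusion rule mentioned above.

In this letter, we show that the rule fails for stable non-stationary states, for every $n\ge2$. The onset of mode $b$ is continuous for $\beta>0$ and discontinuous for $\beta<0$ [13]. The condition $\beta=0$ is a quadratic equation in $\Omega$ with two simple real roots, whatever the values of $\omega_1,\omega_2,\kappa,\gamma$. We tune $\Omega$ near the root with $\Delta,\delta>0$, on the side $\beta>0$. The other root is treated by complex conjugation. The remaining parameters are written as

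$$F=Z(1+\varepsilon\beta),\qquad\delta_j=\varepsilon\Lambda\nu_j,\qquad g_j=\lambda h_j,\qquad\gamma_j=\varepsilon g_j\Gamma_j\cos\xi,\qquad(3)$$

and the state as

$$a=1+\varepsilon\alpha,\qquad gb^2=\varepsilon Z\,x\,e^{-i\psi+i\varepsilon y},\qquad g_jc_j^2=\varepsilon Z\,f_j\,e^{i\varphi_j}.\qquad(4)$$

Thus $\varepsilon$ measures the excitation of $b$, and $\lambda$ measures the coupling of the other modes. The variables $x>0$ and $f_j\ge0$ are scaled intensities.

The result is expressed through the modified Bessel functions $I_0$ and $I_1$. Put

$$G_\nu(f)=\frac{I_1(f/\nu)}{I_0(f/\nu)}-f,\qquad H(\nu)=\max_{f\ge0}G_\nu(f).\qquad(5)$$

Then $H(\nu)>0$ exactly when $0<\nu<1/2$. We call mode $j$ *admissible* if $\Gamma_j<H(\nu_j)$. In that case $G_{\nu_j}(f)=\Gamma_j$ has exactly two positive roots, $f_j^-<f_j^+$ (supplementary section S3).

**Theorem 1.** *Fix $\omega_1,\omega_2,\kappa,\gamma$ and $N\ge1$. Fix rationally independent $\nu_1,\dots,\nu_N$, and positive $h_j,\Gamma_j$ with $\Gamma_j\neq H(\nu_j)$. Let $\mathcal A$ be the set of admissible modes, and let $\sigma>0$ and $R\ge1$. If $\beta>0$, then $\varepsilon>0$, and then $\lambda>0$ are taken sufficiently small, the following hold.*

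*(a) For every $S\subseteq\mathcal A$, eq. (2) has two exponentially attracting invariant tori of dimension $|S|$, exchanged by $b\to-b$. On them $b\neq0$. For $j\notin S$, $c_j=0$. For $j\in S$, $c_j\neq0$, $|f_j-f_j^+|<\sigma$, and the phase of $c_j$ advances at the rate $-\delta_j+O(\lambda)$.*

*(b) Suppose that initially $|\alpha|,|y|,|\ln x|,f_j\le R$, and that $|f_j-f_j^-|\ge\sigma$ for all $j\in\mathcal A$. Then the solution converges to a torus with $S=\{j\in\mathcal A:f_j(0)>f_j^-\}$. In particular, every inadmissible mode decays.*

*(c) The tori persist under small changes of all parameters in eq. (2). They also persist in eq. (1), with the drive phase as one further angle, if all dampings, detunings, couplings and $P$ are multiplied by a sufficiently small common factor.*

There is no limit on the number of admissible modes. Since $I_1(1)/I_0(1)>0.44$, any $0<\nu_j\le1/4$ and $\Gamma_j\le0.19$ will do. One choice is $\nu_j=1/(4\sqrt{p_j})$, with $p_j$ the $j$-th prime. There are then $2^n$ coexisting attracting tori, and on two of them all $n$ modes vibrate.

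The mechanism is as follows. A vibrating mode $c_j$ acts back on the driven mode and creates a sideband near $\Omega+2\delta_j$. The sidebands modulate the growth rate of $b$, so they add in $\ln x$ and multiply in $x$. For small $\beta$, the slow relaxation of $b$ fixes only its mean intensity, and

$$x\simeq\prod_j\frac{\exp[(f_j/\nu_j)\sin\varphi_j]}{I_0(f_j/\nu_j)}.\qquad(6)$$

This modulation returns each sideband to the driven mode, amplified, and the sideband pumps the mode that created it. Every factor in eq. (6) has mean one. The component of $x$ at sideband $j$ therefore does not depend on the other modes, and the limiting equations decouple:

$$\dot f_j=2\varepsilon g_j\cos\xi\;f_j\left[G_{\nu_j}(f_j)-\Gamma_j\right].\qquad(7)$$

Each admissible mode is a bistable element of its own. Such self-sustained vibration, which must be activated by a finite amplitude, is known for a single mode with negative nonlinear friction [14]. The calculation of gain at frozen amplitude follows the Bessel-function power balance used in optomechanics [15]. What is new here is that the autoparametric coupling supplies this gain by itself, to any number of modes, without cross-saturation.

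The threshold $T_j\ge|\delta_j|/g_j$ diverges as $\lambda\to0$, while $|a|$ stays near 1. The modes in $S$ are thus sustained arbitrarily far below their own thresholds. They are not faint, since $|c_j/b|^2=gf_j/(g_jx)$ is large.

The bandwidth of the driven mode does not restrict the mode spacing either. For $\omega_1=2\omega_2$, the spacing between $b$ and the modes $c_j$ is close to $\sqrt{\kappa\gamma/2}$. This is far inside the bandwidth when $\gamma\ll\kappa$ and far outside it when $\gamma\gg\kappa$, and the theorem covers both cases. In this regime the relevant conditions are instead $0<\delta_j<\varepsilon\Lambda/2$ and $\Gamma_j<H(\nu_j)$.

For two sub-harmonic modes, the drive frequency need not be near $\beta=0$.

**Theorem 2.** *Let $N=1$ and $h_1>0$, and suppose that*

$$\kappa\gamma>\Delta\delta,\qquad\rho(\kappa^2+\Delta^2)>\gamma(3\kappa^2+\Delta^2)-2\kappa\Delta\delta.\qquad(8)$$

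*There exist $\nu_1\neq0$ and $\Gamma_1>0$ such that, for small $\varepsilon$ and then small $\lambda$, eq. (2) has an exponentially attracting periodic orbit with $b\neq0$ and $c_1\neq0$. It coexists with a stable stationary state with $c_1=0$, and it persists as in Theorem 1(c).*

For a resonant drive, $\Delta=0$, condition (8) reduces to $|\delta|>2\sqrt2\,\gamma$.

Both theorems are asymptotic, and we give no numerical bounds on the small parameters. They require the additional modes to be weakly coupled and very weakly damped. We do not claim that these conditions hold in the device of [3], or that they explain its cross-over shape.

In summary, a single driven mode can keep any number of sub-harmonic modes in stable simultaneous vibration. The initial state selects which modes vibrate, and each does so near its own natural frequency. The $2^{n-1}$ coexisting patterns form an $(n-1)$-bit memory held by one drive tone, which may be useful for multimode sensing and mechanical signal processing.

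**Supplementary section S1: Standard results and amplitude equations**

A compact invariant $C^1$ manifold is *normally attracting* if the linearized dynamics contracts its normal directions exponentially, and faster than any tangent direction. We use two standard results.

**(P)** [16,17] A normally attracting manifold of a flow or diffeomorphism persists under $C^1$-small perturbations. The perturbed manifold is $C^1$-close to the original, is normally attracting, and is the maximal invariant set in a fixed neighbourhood. Nearby orbits converge exponentially to orbits on it, along stable fibres that vary continuously with the perturbation.

**(F)** [18] Let a smooth system $\dot z=A(z,w,\varepsilon)$, $\dot w=\varepsilon C(z,w,\varepsilon)$ have, at $\varepsilon=0$, a compact family $z=z_0(w)$ of linearly stable equilibria of the $z$-equation. For small $\varepsilon$ it has a locally invariant, exponentially attracting graph $z=z_0(w)+O(\varepsilon)$, with stable fibres. The estimate holds in $C^1$.

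Boundaries are handled in the usual way, by a cut-off outside the region in use.

Put $Q_1=A_1e^{-i\Omega t}+\text{c.c.}$ and $Q_i=A_ie^{-i\Omega t/2}+\text{c.c.}$ First-order averaging of eq. (1) gives

$$\dot A_1=-(\zeta_1\omega_1+i\Delta)A_1+\frac{i}{2\Omega}\Big(\frac P2+\sum_i\mu_iA_i^2\Big),$$

$$\dot A_i=-\Big[\zeta_i\omega_i+i\Big(\omega_i-\frac\Omega2\Big)\Big]A_i+\frac{i\chi_{i1}}{\Omega}A_1\bar A_i.$$

The terms $\chi_{1i}Q_1Q_i$ are non-resonant and average out. Setting $a=iA_1$ and dividing $A_i$ by $(2\chi_{i1}/\mu_i)^{1/2}$ gives eq. (2), with couplings $\chi_{i1}/\Omega$. Constant phase rotations make the couplings positive and give $F$ any desired phase.

Under the scaling in Theorem 1(c), the averaging theorem [19] transforms eq. (1) into eq. (2), in rescaled time, plus a time-periodic remainder that tends to zero in $C^1$ on bounded sets. An iterate of the stroboscopic map is then $C^1$-close to a fixed-time map of eq. (2). By (P), any normally attracting torus of eq. (2) persists. Theorem 1(c) therefore follows once the tori are shown to be normally attracting.

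**Supplementary section S2: Response to frozen sidebands**

Define $W=[(1+\varepsilon\alpha)e^{-i\varepsilon y}-1]/\varepsilon$. This is smooth in $\varepsilon$ and equals $\alpha-iy$ at $\varepsilon=0$. Substituting eqs. (3) and (4) into eq. (2), and using $g\bar b/b=(\gamma+i\delta)e^{-i\varepsilon y}$, gives the exact equations

$$\dot\alpha=-Z\Big(\alpha-\beta+xe^{-i\psi+i\varepsilon y}+\sum_jf_je^{i\varphi_j}\Big)\qquad(\text{S1-1})$$

$$\dot y=2\,\mathrm{Im}[(\gamma+i\delta)W],\qquad\dot x=2\varepsilon x\,\mathrm{Re}[(\gamma+i\delta)W]\qquad(\text{S1-2})$$

$$\dot f_j=2\lambda h_jf_j\Big\{\mathrm{Re}\big[(1+\varepsilon\alpha)e^{-i(\varphi_j+\xi)}\big]-\varepsilon\Gamma_j\cos\xi\Big\}\qquad(\text{S1-3})$$

$$\dot\varphi_j=-2\varepsilon\Lambda\nu_j+2\lambda h_j\,\mathrm{Im}\big[(1+\varepsilon\alpha)e^{-i(\varphi_j+\xi)}\big].\qquad(\text{S1-4})$$

These are smooth through $f_j=0$ and $\lambda=0$. We work with $f$ in the box $[-1,R+1]^N$ and $\varphi\in\mathbb T^N$. The average over $\varphi$ is denoted by $\langle\cdot\rangle$.

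**Lemma 1.** *Fix $\beta>0$ and set $\lambda=0$. For small $\varepsilon$, eq. (S1) has a normally attracting invariant graph $(\alpha,y,x)=\Phi(f,\varphi)$. It attracts uniformly all states with $|\alpha|,|y|,|\ln x|\le R$. As $\varepsilon\to0$, its $\alpha$-component converges in $C^1$ to*

$$\alpha_\beta=\beta-e^{-i\psi}\frac{E}{U_\beta}-\sum_jf_je^{i\varphi_j},\qquad(\text{S2})$$

*where*

$$E=\exp\sum_j\frac{f_j}{\nu_j}\sin\varphi_j,\qquad U_\beta=\beta\int_0^\infty e^{-\beta s}E(f,\varphi+\nu s)\,ds.$$

*Proof.* At $\varepsilon=0$ the variables $x,f,\varphi$ are constant. The system for $(\alpha,y)$ is then affine, with eigenvalues $-Z,-\bar Z,-2\gamma$. Its globally attracting equilibrium is

$$\alpha=\beta-xe^{-i\psi}-\sum_jf_je^{i\varphi_j},\qquad y=\mathrm{Im}\,\alpha+\frac\delta\gamma\mathrm{Re}\,\alpha.$$

There $W=(1-i\delta/\gamma)\,\mathrm{Re}\,\alpha$, so $(\gamma+i\delta)W=\Lambda\,\mathrm{Re}\,\alpha$. By (F), in the time $\tau=2\varepsilon\Lambda t$, the flow on the slow manifold is within $O(\varepsilon)$ in $C^1$ of

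$$\frac{dx}{d\tau}=x\Big[\beta(1-x)-\sum_jf_j\cos\varphi_j\Big],\qquad\frac{d\varphi}{d\tau}=-\nu,\qquad\frac{df}{d\tau}=0.\qquad(\text{S3})$$

The substitution $u=E/x$ turns the first equation into $du/d\tau=\beta(E-u)$. This has the solution $U_\beta>0$, and $u-U_\beta$ decays as $e^{-\beta\tau}$. Hence $x=E/U_\beta$ is an invariant graph of eq. (S3), and it attracts every compact subset of $x>0$.

The motion of $(f,\varphi)$ is an isometry, so the graph is normally attracting. It persists by (P). The given compact set of initial states enters its neighbourhood by continuous dependence over finite intervals, first of $t$ and then of $\tau$. ∎

**Supplementary section S3: The gain**

With $\alpha$ evaluated on the graph $\Phi$, define

$$\mathcal G_j(f)=\frac{\mathrm{Re}\big(e^{-i\xi}\langle\alpha e^{-i\varphi_j}\rangle\big)}{\cos\xi}.\qquad(\text{S4})$$

**Lemma 2.** *In the setting of Theorem 1, $\lim_{\beta\to0}\lim_{\varepsilon\to0}\mathcal G_j(f)=G_{\nu_j}(f_j)$ in $C^1$ on the box.*

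*Proof.* By Lemma 1, the inner limit replaces $\alpha$ by $\alpha_\beta$. Write $E=\sum_kE_k(f)e^{ik\cdot\varphi}$. Then

$$U_\beta=\sum_{k\in\mathbb Z^N}\frac{\beta}{\beta-ik\cdot\nu}\,E_k(f)\,e^{ik\cdot\varphi}.$$

Each multiplier has modulus at most 1. For $k\neq0$ it tends to zero with $\beta$, because $k\cdot\nu\neq0$. The coefficients $E_k$ and their $f$-derivatives decay faster than any power of $|k|$, uniformly on the box. Dominated convergence therefore gives $U_\beta\to E_0=\prod_jI_0(f_j/\nu_j)$, together with its $f$-derivatives. Thus $E/U_\beta$ converges to the product in eq. (6).

Let $B=I_1/I_0$. Since $\langle e^{z\sin\varphi}e^{-i\varphi}\rangle=-iI_1(z)$, and the other factors have mean one,

$$\langle(E/E_0)\,e^{-i\varphi_j}\rangle=-iB(f_j/\nu_j).$$

As $\beta\to0$ we have $\psi\to\pi/2$, while $\cos\xi$ has a positive limit. Eq. (S2) then gives $\langle\alpha_\beta e^{-i\varphi_j}\rangle\to B(f_j/\nu_j)-f_j$. This limit is real, so the factor $\cos\xi$ cancels in eq. (S4). ∎

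We also need the known fact that $B$ is strictly concave on $z>0$, and include a proof. We have $B=z/2-z^3/16+\dots$ and $B'=1-B/z-B^2$. Thus $B''<0$ for small $z>0$. At a first positive zero of $B''$, differentiating the equation twice gives

$$B'''=\frac2{z^2}\Big(B'-\frac Bz\Big)-2B'^2.$$

This is negative, because concavity up to that point gives $B'<B/z$. But $B''$ cannot reach zero from below with a negative derivative. Hence $B''<0$ throughout.

For $\nu>0$, $G_\nu$ is therefore strictly concave on $f>0$, with $G_\nu(0)=0$, $G_\nu'(0)=1/(2\nu)-1$ and $G_\nu(f)<1-f$. For $\nu<0$ it is negative on $f>0$. It follows that $H(\nu)>0$ exactly when $0<\nu<1/2$. For $0<\Gamma<H(\nu)$ there are exactly two positive roots, $f^-<f^+<1$, and $G_\nu'(f^+)<0$.

**Supplementary section S4: Proof of Theorem 1**

*Step 1: the averaged system.* Consider the decoupled field with components $2h_jf_j[G_{\nu_j}(f_j)-\Gamma_j]$. For each $S\subseteq\mathcal A$ it has a sink with $f_j=f_j^+$ for $j\in S$ and $f_j=0$ otherwise. The eigenvalues there are $2h_jf_j^+G'_{\nu_j}(f_j^+)<0$ and $-2h_j\Gamma_j<0$, respectively.

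Within $f\ge0$, the basin of this sink is given by $f_j>f_j^-$ for $j\in S$ and $f_j<f_j^-$ for $j\in\mathcal A\setminus S$. Orbits starting in $[0,R]^N$ remain there.

Hyperbolic sinks, and compact subsets of their basins, are stable under $C^1$-small perturbations. By Lemma 2, we may therefore fix $\beta$ and then $\varepsilon$ so that

$$\frac{df_j}{ds}=2\varepsilon h_j\cos\xi\;f_j\,[\mathcal G_j(f)-\Gamma_j]\qquad(\text{S5})$$

has hyperbolic sinks $f^S$ within $\sigma/2$ of these points. Their basins contain neighbourhoods of the compact sets of initial intensities in part (b). The planes $f_j=0$ are invariant, so $f^S_j=0$ for $j\notin S$.

*Step 2: reduction.* By (P), the graph of Lemma 1 persists for small $\lambda$. The flow of $w=(f,\varphi)$ on it is

$$\dot w=w_0+\lambda V(w,\lambda),\qquad w_0=(0,-2\varepsilon\Lambda\nu),$$

and $V\to V_0$ in $C^1$ as $\lambda\to0$. Here $V_0$ consists of the coefficients of $\lambda$ in eqs. (S1-3) and (S1-4), evaluated on $\Phi$. The constant 1 in $1+\varepsilon\alpha$ contributes nothing to the average over $\varphi$. The $f$-part of $\langle V_0\rangle$ is therefore exactly the right side of eq. (S5).

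*Step 3: averaging.* Given $\eta>0$, choose a trigonometric polynomial $K$ in $\varphi$, with zero mean and smooth coefficients in $f$, such that $\|V_0-\langle V_0\rangle-K\|_{C^1}<\eta$. The equation $w_0\cdot\nabla v=K$ can be solved term by term, since it involves finitely many divisors $k\cdot\nu\neq0$. For $\tilde w=w-\lambda v(w)$ and $s=\lambda t$,

$$\frac{d\tilde w}{ds}=\frac{w_0}\lambda+V-K-\lambda(Dv)V=\frac{w_0}\lambda+\langle V_0\rangle(\tilde f)+r,$$

where $\|r\|_{C^1}<2\eta$ for small $\lambda$.

Remove the rotation $w_0s/\lambda$ and apply Gronwall's inequality to the equation and its linearization. For fixed $s_0$, the time-$s_0$ map is then within $O(\eta)$ in $C^1$ of the time-$s_0$ map of $\langle V_0\rangle$ followed by a rigid rotation of $\varphi$.

For every rotation, $\{f^S\}\times\mathbb T^N$ is normally attracting for this comparison map. The rotations form a compact set, so (P) applies uniformly in $\lambda$. For small $\eta$ and then small $\lambda$, we obtain a normally attracting torus $\mathcal T_S$, which is a graph over $\varphi$ with $f$ close to $f^S$. It is invariant under the flow, because the flow commutes with the map and $\mathcal T_S$ is the locally maximal invariant set.

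For large $s_0$, the map contracts the normal directions by a fixed factor. Along the torus it is as close to an isometry as we wish. The directions transverse to the graph $\Phi$ contract at rates independent of $\lambda$, which are faster still.

*Step 4: basins.* By Lemma 1, an initial state in part (b) enters the neighbourhood of $\Phi$ in a time independent of $\lambda$. During this time $f$ changes by $O(\lambda)$.

At $\lambda=0$ the stable fibres lie in the sets where $f$ and $\varphi$ are constant. For small $\lambda$, the solution therefore converges to an orbit on the perturbed graph whose starting value of $f$ is arbitrarily close to $f(0)$. By Steps 1 and 3, that orbit enters the neighbourhood of $\mathcal T_S$ in bounded slow time, and then converges to it. This proves (b).

*Step 5: return to the amplitudes.* On the invariant set where $f_j=0$ for all $j\notin S$, the corresponding angles $\varphi_j$ do not enter the other equations. Apply Steps 1–3 to the system with those modes deleted. This gives a normally attracting torus of dimension $|S|$. Its product with the unused angles is an invariant graph near $\mathcal T_S$, so by local maximality it equals $\mathcal T_S$.

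Now take square roots in eq. (4). For $j\in S$, this doubles the period of $\varphi_j$ and leaves a connected torus. The phase of $b^2$ stays within $O(\varepsilon)$ of $-\theta$, so the two signs of $b$ give two disjoint tori. Eq. (S1-4) gives the stated phase rates.

It remains to check the directions $c_j$ with $j\notin S$, where the coordinates (4) are singular. These directions decouple in the linearization of eq. (2). In them, $|c_j|^2$ obeys eq. (S1-3) linearized at $f_j=0$. By Step 3, it contracts by a fixed factor in slow time $s_0$, while the tangent map is nearly an isometry. The tori are thus normally attracting for eq. (2) itself. This proves (a), and (c) follows from (P) and section S1. ∎

**Supplementary section S5: Proof of Theorem 2**

Now $\beta>0$ is fixed, and we drop the mode index. Let $X=E/U_\beta$. By Lemma 1, as $\varepsilon\to0$ the gain converges in $C^1$ on bounded intervals to

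$$G(f)=-f-\frac{\mathrm{Re}\big(e^{-i(\xi+\psi)}\langle Xe^{-i\varphi}\rangle\big)}{\cos\xi}.$$

Averaging $d\ln x/d\tau$ in eq. (S3) over one period gives $\langle X\rangle=1$. Since $X>0$, it follows that $G(f)\le-f+1/\cos\xi$, which is negative for large $f$.

Linearizing eq. (S3) at $x=1$ gives $\langle Xe^{-i\varphi}\rangle=-f/[2(\beta-i\nu)]+O(f^2)$. Hence $G(0)=0$ and

$$G'(0)=-1+\frac1{2\cos\xi}\,\mathrm{Re}\,\frac{e^{-i(\xi+\psi)}}{\beta-i\nu}.$$

As $\nu$ ranges over the nonzero reals, $1/(\beta-i\nu)$ covers all but two points of the circle with centre and radius $1/(2\beta)$. Some $\nu\neq0$ therefore gives $G'(0)>0$ if

$$1+\cos(\xi+\psi)>4\cos\xi\cos\psi,$$

that is, if $1>3\cos\xi\cos\psi+\sin\xi\sin\psi$. Multiplying by $\rho|Z|^2$, and using $\rho|Z|\sin\psi=\kappa\delta+\Delta\gamma$, turns this into the second inequality in (8).

For such a $\nu$, $G$ is positive between $0$ and its first positive zero. By the mean value theorem, this interval contains a point $f^+$ with $G'(f^+)<0$. Choose $\Gamma=G(f^+)>0$ and $R>\max(1,f^+)$. For small $\varepsilon$, eq. (S5) then has hyperbolic sinks at $0$ and near $f^+$. Steps 2, 3 and 5 of section S4 turn them into the stationary state and the periodic orbit, both normally attracting. ∎
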